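\documentclass[a4paper,12pt]{amsart}
\usepackage[top=3cm,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\PMs}{\mathbf{PM}_\sigma}
\newcommand{\PNs}{\mathbf{PN}_\sigma}
\newcommand{\PMT}{\mathbf{PMT}}
\newcommand{\UN}{\mathbf{UN}}
\newcommand{\UM}{\mathbf{UM}}
\newcommand{\MAdd}{\mathcal{MA}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\Dor}{\mathbb{D}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
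\DeclareMathOperator{\cf}{cf}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}[equation]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[Countably perfectly meager and null sets]{Identifying the countably perfectly meager and countably perfectly null ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E17, 03E15, 28A05}
\keywords{Countably perfectly meager set, countably perfectly null set, meager-additive set, Hechler forcing, finite support iteration}

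\begin{document}

\begin{abstract}
Let $\PMs$ and $\PNs$ be the $\sigma$-ideals of countably perfectly meager and of countably perfectly null sets. We introduce a preservation property for $G_\delta$ $\sigma$-ideals of compact sets and verify it for finite support iterations of tree Hechler forcing and small ccc posets. We use it to force
\[\PNs=\PMs\]
in every perfect Polish space, which answers two questions of Weiss and Zakrzewski. In the Cantor space, both ideals can even coincide with the ideal of meager-additive sets. The displayed equality is consistent with $\MA_{<\theta}$ and $\cfrak=\theta^+$ for regular uncountable $\theta$, but it fails if $\pfrak=\cfrak$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper settles two problems from~\cite{WZ} on the relation between two $\sigma$-ideals of small sets of reals, one defined by category and the other by measure.

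A subset $A$ of a perfect Polish space $X$ is \emph{countably perfectly meager} if, for any sequence $\la P_n: n<\omega\ra$ of perfect subsets of $X$, some $F_\sigma$ set containing $A$ is meager in every $P_n$. It is \emph{countably perfectly null} if, for any finite non-atomic Borel measure $\mu$ on $X$, some $F_\sigma$ set containing $A$ is $\mu$-null. We write $\PMs(X)$ and $\PNs(X)$ for these ideals, and omit $X$ when $X=2^\omega$. The first was studied by Bartoszy\'nski~\cite{Bar03} and by Pol and Zakrzewski~\cite{PZ}. The second was suggested by Banakh and studied by Weiss and Zakrzewski~\cite{WZ}. ZFC proves
\[\MAdd\subseteq\PNs\subseteq\PMs\cap\UN\qquad\text{and}\qquad\MAdd\subseteq\PMT\subseteq\PMs\subseteq\UM,\]
where $\MAdd$, $\UN$, $\UM$ and $\PMT$ denote the meager-additive sets, the universally null sets, the universally meager sets, and the sets that are perfectly meager in the transitive sense. (Section~\ref{sec:prelim} contains the definitions we use.)

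A Sierpi\'nski set belongs to $\PMs$ and is not null, so CH implies $\PNs\neq\PMs$ (see~\cite{PZ,WZ}). In the other direction, $\UM\subseteq\UN$ holds after adding $\aleph_2$ Cohen reals to a model of GCH (Miller~\cite{Mil83}, Corazza~\cite{Cor}), and Bartoszy\'nski and Shelah~\cite{BS02} forced that all perfectly meager sets are universally null. Hence it is consistent that every member of $\PMs$ has a null $G_\delta$ cover for each non-atomic measure. Weiss and Zakrzewski asked whether the same can be achieved with $F_\sigma$ covers.

\begin{question}[{\cite[Problem~3]{WZ}}]\label{q:three}
Is $\PNs=\PMs$ consistent with ZFC?
\end{question}

\begin{question}[{\cite[Problem~4]{WZ}}]\label{q:four}
Is $\PNs=\PMs\cap\UN$ provable in ZFC? Is it consistent with ZFC?
\end{question}

The inclusion in the Cohen model comes from counting: there, universally meager sets have size at most $\aleph_1<\non(\N)$. This gives no $F_\sigma$ covers, because a set of size $\aleph_1$ need not even be meager in that model. In our models $\PMs$ has members of size $\cfrak$, so we have to analyze the reals that such a set can contain.

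The approach is adapted from Brendle, Cardona and Mej\'ia~\cite{BCM}. To control the strong measure zero ideal, which is not definable in a useful way, they design a relation between reals that fits this ideal, and carry the corresponding \emph{goodness} property through a finite support (FS) iteration. Their main lemma replaces a name for a slalom by countably many ground-model slaloms of likely values. We do the analogous thing with compact sets. Given a $\sigma$-ideal $\J$ of compact sets, we call a poset \emph{$\theta$-$\J$-good} if each name for a compact set is represented by fewer than $\theta$ ground-model compact sets outside $\J$, unless it is contained in a ground-model member of $\J$ (see Definition~\ref{def:good}). Below, $\Dor$ is the tree version of Hechler forcing.

\begin{introthm}[Theorem~\ref{thm:good}]\label{A}
Let $\J$ be a $G_\delta$ $\sigma$-ideal of compact subsets of $2^\omega$ and let $\theta$ be an uncountable regular cardinal. Any FS iteration whose iterands are $\Dor$ or ccc posets of size ${<}\theta$ is $\theta$-$\J$-good.
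\end{introthm}

Goodness in general goes back to Judah and Shelah~\cite{JS} and Brendle~\cite{Bre}. Our version refers to the ground model at every stage, so the known iteration theorems do not apply to it directly. The main difficulty is the successor step for $\Dor$.

Theorem~\ref{A} yields a dichotomy for arbitrary sets of reals.

\begin{introthm}[Theorem~\ref{thm:dich}]\label{B}
Let $\theta<\kappa$ be uncountable regular cardinals with $\lambda^{<\theta}<\kappa$ for all $\lambda<\kappa$. Any iteration of length $\kappa$ as in Theorem~\ref{A} forces that, for every $G_\delta$ $\sigma$-ideal $\J$ of compact sets and every $A\subseteq2^\omega$, one of the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item $A$ is covered by fewer than $\kappa$ members of $\J$.
\item There is a family $H$ of fewer than $\theta$ compact sets outside $\J$ such that, in any countable cover of $A$ by compact sets, some set contains a member of $H$.
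\end{enumerate}
\end{introthm}

This gives a positive answer to Question~\ref{q:three}, and hence to the second part of Question~\ref{q:four}.

\begin{introthm}[Theorems~\ref{thm:main} and~\ref{thm:additive}]\label{C}
Let $\theta$ and $\kappa$ be as in Theorem~\ref{B}.
\begin{enumerate}[label=\rm(\alph*)]
\item Some ccc poset forces $\MA_{<\theta}$, $\add(\M)=\cfrak=\kappa$, and $\PNs(X)=\PMs(X)$ for every perfect Polish space $X$.
\item For $\theta=\aleph_1$ one can use the FS iteration of $\Dor$ of length $\kappa$, and this poset also forces
\[\MAdd=\PNs=\PMT=\PMs.\]
\end{enumerate}
\end{introthm}

Under GCH we may take $\kappa=\theta^+$, so Martin's axiom can hold for all cardinals below the predecessor of $\cfrak$. The next result shows that one cannot go further, and answers the first part of Question~\ref{q:four}.

\begin{introthm}[Theorem~\ref{thm:pc}]\label{D}
If $\pfrak=\cfrak$ then $\PNs\neq\PMs\cap\UN$.
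\end{introthm}

\begin{corollary}
Both $\PNs=\PMs$ and $\PNs=\PMs\cap\UN$ are independent of ZFC.
\end{corollary}

Several ingredients have earlier sources. Studying a Hechler name through the conditions with a fixed stem is due to Baumgartner and Dordal~\cite{BD}, and Miller~\cite{Mil05} used such an analysis to show that all $\gamma$-sets are countable in the Hechler model. Reflecting a covering property to an intermediate extension is a standard device, see~\cite{Mil83}. For analytic sets, the dichotomy of Theorem~\ref{B}, with countable families in both alternatives, follows in ZFC from Solecki's covering theorem~\cite{Sol}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects facts about compact sets, small sets and iterations. Section~\ref{sec:good} introduces $\J$-goodness and treats limit steps and small iterands. Section~\ref{sec:hechler} treats Hechler forcing and completes the proof of Theorem~\ref{A}. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{sec:appl}, and Theorem~\ref{D} in Section~\ref{sec:pc}. We close with some questions in Section~\ref{sec:q}.

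\section{Compact sets and small sets of reals}\label{sec:prelim}

Nothing in this section is new. We use the standard cardinal characteristics as in~\cite{BJ,Bla}. In particular, $\add(\M)=\min\{\bfrak,\cov(\M)\}$ and $\pfrak\leq\min\{\bfrak,\non(\N)\}$. By $\MA_{<\theta}$ we mean Martin's axiom for ccc posets and families of fewer than $\theta$ dense sets.

\subsection{Ideals of compact sets}

Let $\K$ be the set of compact subsets of $2^\omega$, including $\emptyset$. For $\sigma\in2^{<\omega}$, let $[\sigma]$ be the set of $x\in2^\omega$ extending $\sigma$. For $K\in\K$ and $\ell<\omega$ put
\[K\res\ell:=\{x\res\ell: x\in K\}\qquad\text{and}\qquad K^{[\ell]}:=\bigcup_{\sigma\in K\res\ell}[\sigma].\]
The sets $K^{[\ell]}$ are clopen and decrease to $K$. The sets $\{L\in\K: L\res\ell=K\res\ell\}$ form a base of the Vietoris topology of $\K$.

We identify $K$ with the pruned tree $\bigcup_{\ell}K\res\ell$, and this is how $K$ is interpreted in forcing extensions. Inclusion of compact sets is inclusion of trees, so it is absolute. So are the operation $K\mapsto K^{[\ell]}$ and intersection with a clopen set.

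\begin{fact}\label{fact:conv}
Let $K,M_k\in\K$ for $k<\omega$. Assume that, for each $\ell$, $M_k\subseteq K^{[\ell]}$ for all but finitely many $k$. Then $K\cup\bigcup_kM_k$ is compact.
\end{fact}
\begin{proof}
Let $x$ be outside the union and choose $\ell$ with $x\notin K^{[\ell]}$. Then $K^{[\ell]}$ and finitely many $M_k$ cover the union, and they form a closed set that omits $x$.
\end{proof}

\begin{definition}[see~\cite{KLW}]
A family $\J\subseteq\K$ with $\emptyset\in\J$ is a \emph{$\sigma$-ideal of compact sets} if it contains the compact subsets of its members and every compact set that is a countable union of its members. It is a \emph{$G_\delta$ $\sigma$-ideal} if it is also a $G_\delta$ subset of $\K$.
\end{definition}

\begin{example}\label{ex:ideals}
We need two instances.
\begin{enumerate}[label=\rm(\arabic*)]
\item Let $\mu$ be a finite Borel measure on a compact metric space $Z$, and let $\pi\colon2^\omega\to Z$ be continuous. Then
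\[\J_{\mu,\pi}:=\{K\in\K:\mu(\pi[K])=0\}\]
is a $\sigma$-ideal of compact sets. By compactness $\pi[K]=\bigcap_\ell\pi[K^{[\ell]}]$. Thus $K\in\J_{\mu,\pi}$ iff $\forall n\,\exists\ell\colon\mu(\pi[K^{[\ell]}])<2^{-n}$, which is a $G_\delta$ condition.
\item Let $N\subseteq2^\omega$ be closed nowhere dense, and let $+$ be coordinatewise addition modulo~$2$. By the Baire category theorem,
\[\J_N:=\{K\in\K: K+N\text{ is nowhere dense}\}\]
is a $\sigma$-ideal of compact sets that contains all countable compact sets. It is $G_\delta$, because $K\in\J_N$ iff $\forall\sigma\,\exists\tau\supseteq\sigma\colon(K+N)\cap[\tau]=\emptyset$, and the last equality depends only on $K\res|\tau|$.
\end{enumerate}
\end{example}

\subsection{Measure and category}

A set is \emph{universally null} if it is null for every finite non-atomic Borel measure. A set $A\subseteq2^\omega$ is \emph{meager-additive} if $A+M$ is meager for every meager $M$. It is \emph{perfectly meager in the transitive sense}~\cite{NSW} if, for every perfect $P$, there is an $F_\sigma$ set $F\supseteq A$ all of whose translates are meager in $P$.

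\begin{theorem}[{\cite[Thm.~2.7.17]{BJ}}]\label{thm:BJ}
A set $A\subseteq2^\omega$ is meager-additive iff, for each partition $\la I_k:k<\omega\ra$ of $\omega$ into finite intervals, there are another such partition $\la J_n:n<\omega\ra$ and $y\in2^\omega$ such that $A$ is contained in the $F_\sigma$ set
\[\{x\in2^\omega:\forall^\infty n\ \exists k\colon I_k\subseteq J_n\text{ and }x\res I_k=y\res I_k\}.\]
\end{theorem}

For the following inclusions see~\cite{PZ,WZ,Zin}. We include the short proofs.

\begin{lemma}\label{lem:incl}
$\PNs(X)\subseteq\PMs(X)$ for each perfect Polish space $X$. Moreover, $\MAdd\subseteq\PNs\cap\PMT$ and $\PMT\subseteq\PMs$.
\end{lemma}
\begin{proof}
Given perfect sets $P_n$, some finite non-atomic measure is positive on every non-empty relatively open subset of every $P_n$. A null $F_\sigma$ set for this measure is meager in each $P_n$. This proves the first inclusion.

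Let $A\in\MAdd$ and let $\mu$ be finite and non-atomic on $2^\omega$. Since $\max_{\sigma\in2^m}\mu([\sigma])$ tends to $0$, we can choose the intervals $I_k$ so that $\mu(\{x:x\res I_k=w\})<2^{-k}$ for all $w\in2^{I_k}$. By the Borel--Cantelli lemma, all translates of the $F_\sigma$ set given by Theorem~\ref{thm:BJ} are $\mu$-null. Hence $A\in\PNs$. Taking $\mu$ with a given perfect support shows that $A\in\PMT$.

Let $A\in\PMT$ and let $P_n$ be perfect for $n<\omega$. List the non-empty sets of the form $P_n\cap[\sigma]$ as $\la R_i:i<\omega\ra$. Choose a non-empty relatively clopen $R_i'\subseteq R_i$ and $t_i\in2^\omega$ with $R'_i+t_i\subseteq[0^i\cat1]$. These translates, together with the zero sequence, form a perfect set $P$ in which each of them is open. An $F_\sigma$ set whose translates are meager in $P$ is meager in each $R'_i$, hence in each $P_n$.
\end{proof}

The next lemma is part of the computation of the additivity of the $\sigma$-ideal generated by the closed null sets, due to Bartoszy\'nski and Shelah~\cite{BS92}.

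\begin{lemma}\label{lem:add}
Let $\mu$ be a finite Borel measure on a compact metric space $Z$. The union of fewer than $\add(\M)$ compact null sets is contained in a $\sigma$-compact null set.
\end{lemma}
\begin{proof}
Fix a countable base of $Z$. Let $\la S_{n,i}:i<\omega\ra$ list the closures of finite unions of basic open sets that have measure ${<}2^{-n}$. For each set $K$ of the given family choose $g_K\in\omega^\omega$ with $K\subseteq S_{n,g_K(n)}$ for all $n$. The family has size ${<}\cov(\M)$, so some $g\in\omega^\omega$ agrees infinitely often with every $g_K$. It has size ${<}\bfrak$, so there is an interval partition $\la J_m:m<\omega\ra$ such that, for each $K$, almost every $J_m$ contains a point where $g$ and $g_K$ agree. Then
\[\bigcup_{m_0<\omega}\ \bigcap_{m\geq m_0}\ \bigcup_{n\in J_m}S_{n,g(n)}\]
is as required.
\end{proof}

We also use a standard amoeba argument (compare~\cite{CKP}).

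\begin{lemma}\label{lem:refine}
Assume $\MA_{<\theta}$, and let $\mu$ and $Z$ be as in Lemma~\ref{lem:add}. For any family $H$ of fewer than $\theta$ compact sets of positive measure, there is a countable family $\mathcal S$ of compact sets of positive measure such that each member of $H$ contains a member of $\mathcal S$.
\end{lemma}
\begin{proof}
A condition is a finite sequence $\la(K_i,\varepsilon_i):i<n\ra$ where $K_i$ is compact, $\varepsilon_i$ is rational and $\mu(K_i)>\varepsilon_i>0$. It is extended by shrinking the sets $K_i$ and appending new pairs.

Fix a countable dense subset of the measure algebra. To a condition assign a rational $\delta>0$ and sets $B_i$ from this dense set such that $\mu(K_i)>\varepsilon_i+2\delta$ and $\mu(K_i\mathbin\triangle B_i)<\delta$ for all $i<n$. Two conditions with the same $n$, $\delta$, $\varepsilon_i$ and $B_i$ are compatible, so the poset is ccc.

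For $K\in H$, the conditions in which some $K_i$ is contained in $K$ are dense. Take a filter meeting these dense sets, and let $S_i$ be the intersection of the $i$-th sets of its conditions. These sets form a downward directed family of compact sets, so $\mu(S_i)\geq\varepsilon_i$. The sets $S_i$ form the desired family.
\end{proof}

\subsection{Forcing}

We use the tree version $\Dor$ of Hechler forcing (see~\cite{Pal} for a comparison with the original one). A condition is a tree $p\subseteq\omega^{<\omega}$ with a node $s$, its \emph{stem}, such that every node of $p$ is comparable with $s$, and every node in
\[p^+:=\{t\in p:s\subseteq t\}\]
has all but finitely many of its immediate successors in $p$. The order is inclusion. For $t\in p^+$, the nodes of $p$ comparable with $t$ form a condition $p_t\leq p$ with stem $t$. The intersection of finitely many conditions with stem $t$ is a condition with stem $t$. Hence $\Dor$ is $\sigma$-centered. It adds a dominating real.

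\begin{definition}\label{def:iter}
Let $\theta$ be an uncountable regular cardinal. A \emph{$\theta$-Hechler iteration} is a FS iteration $\la\Por_\xi,\dot\Qor_\xi:\xi<\delta\ra$ such that, for each $\xi<\delta$, either $\Por_\xi$ forces $\dot\Qor_\xi=\dot\Dor$, or $\Por_\xi$ forces that $\dot\Qor_\xi$ is a ccc poset whose domain is an ordinal ${<}\theta$. We write $V_\xi$ for the $\Por_\xi$-extension.
\end{definition}

These iterations are ccc. The following facts are standard consequences of counting nice names, of the factorization of iterations, and of the fact that FS iterations add Cohen reals (see~\cite{BJ,Bla}).

\begin{fact}\label{fact:iter}
Let $\theta<\kappa$ be uncountable regular cardinals with $\lambda^{<\theta}<\kappa$ for all $\lambda<\kappa$, and consider a $\theta$-Hechler iteration of length $\kappa$.
\begin{enumerate}[label=\rm(\alph*)]
\item For $\beta<\kappa$, $V_\beta$ contains fewer than $\kappa$ sequences of reals of length ${<}\theta$.
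\item If $\alpha\leq\kappa$ and $\cf(\alpha)\geq\theta$, then each such sequence in $V_\alpha$ belongs to $V_\beta$ for some $\beta<\alpha$.
\item For $\alpha<\kappa$, $V_\kappa$ is a generic extension of $V_\alpha$ by a $\theta$-Hechler iteration.
\item If $\Dor$ is used cofinally often, then $\add(\M)=\cfrak=\kappa$ in $V_\kappa$.
\end{enumerate}
\end{fact}

\section{Goodness for ideals of compact sets}\label{sec:good}

Throughout this section and the next, fix an uncountable regular cardinal $\theta$ and a $G_\delta$ $\sigma$-ideal $\J$ of compact sets in the ground model $V$. In forcing statements, $\J$ always denotes this \emph{ground-model set}. Its members are reinterpreted through their trees, but no new members are added.

\begin{definition}\label{def:good}
A compact set $C$ \emph{avoids} a family $H\subseteq\K$ if no member of $H$ is a subset of $C$. A poset $\Por$ is \emph{$\theta$-$\J$-good} if, for every $\Por$-name $\dot K$ of a compact subset of $2^\omega$, there is a family $H\subseteq\K\smallsetminus\J$ of size ${<}\theta$ such that, for every $C\in\K$ that avoids $H$,
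\begin{equation}\label{eq:good}
\Vdash_\Por\ \dot K\subseteq C\ \Rightarrow\ \exists D\in\J\colon\dot K\subseteq D.
\end{equation}
Both $H$ and $C$ belong to the ground model. We call $H$ a \emph{witness} for $\dot K$.
\end{definition}

Compare this with the goodness used in~\cite[Sec.~3]{BCM}, where a ground-model real that is unbounded over $H$ is forced to stay unbounded over the given name. Here a set that avoids $H$ is forced to avoid $\{\dot K\}$, except when $\dot K$ lies in a member of $\J$. Note that enlarging a witness within $\K\smallsetminus\J$, while keeping its size below $\theta$, gives another witness.

\begin{lemma}\label{lem:trivial}
The trivial poset is $\theta$-$\J$-good.
\end{lemma}
\begin{proof}
If $K\in\J$ use $H=\emptyset$ and $D=K$. Otherwise use $H=\{K\}$.
\end{proof}

Let $\Qor$ be a poset in some model, let $\dot K$ be a $\Qor$-name of a compact set, and let $q\in\Qor$. The nodes $\sigma$ such that $q$ does not force $\dot K\cap[\sigma]=\emptyset$ form a pruned tree. We call the corresponding compact set the \emph{hull of $\dot K$ below $q$}. It is the least compact set $C$ of that model with $q\Vdash\dot K\subseteq C$.

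\begin{lemma}\label{lem:small}
Let $\Por$ be ccc and $\theta$-$\J$-good, and let $\dot\Qor$ be a $\Por$-name of a poset whose domain is an ordinal ${<}\theta$. Then $\Por*\dot\Qor$ is $\theta$-$\J$-good.
\end{lemma}
\begin{proof}
By the ccc, some $\nu<\theta$ is forced to contain the domain of $\dot\Qor$. Let $\dot K$ be a $\Por*\dot\Qor$-name of a compact set. For $i<\nu$, let $\dot K_i$ be a $\Por$-name of the hull of $\dot K$ below $i$ when $i\in\dot\Qor$, and of $\emptyset$ otherwise. Let $H$ be the union of witnesses for the names $\dot K_i$, so $|H|<\theta$.

Assume that $C$ avoids $H$ and that $K\subseteq C$ in a generic extension. Some condition $i$ in the $\Qor$-generic filter forces this, so $K\subseteq K_i\subseteq C$. By the goodness of $\Por$, $K_i$ is contained in a member of $\J$.
\end{proof}

For limit steps we make the same case distinction as in~\cite[Sec.~4]{BCM}, with hulls in place of interpretations.

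\begin{lemma}\label{lem:limit}
Let $\Por_\delta$ be a FS iteration of ccc posets of limit length. If $\Por_\xi$ is $\theta$-$\J$-good for all $\xi<\delta$, then so is $\Por_\delta$.
\end{lemma}
\begin{proof}
Let $\dot K$ be a $\Por_\delta$-name of a compact set. If $\cf(\delta)\geq\theta$, then $\dot K$ is forced to equal a $\Por_\xi$-name for some $\xi<\delta$, and a witness for that name works.

Otherwise fix a cofinal set $\Gamma\subseteq\delta$ of size ${<}\theta$. For $\xi\in\Gamma$, let $\dot K_\xi$ be a $\Por_\xi$-name of the hull of $\dot K$ below the trivial condition of the quotient $\Por_\delta/\Por_\xi$. Let $H$ be the union of witnesses for these names, so $|H|<\theta$.

Assume that $C$ avoids $H$, that $G$ is $\Por_\delta$-generic, and that $K\subseteq C$ in $V[G]$. Choose $p\in G$ forcing $\dot K\subseteq C$. As supports are finite, $p\in\Por_\xi$ for some $\xi\in\Gamma$. In $V_\xi$, the trivial condition of the quotient then forces $\dot K\subseteq C$, so $K_\xi\subseteq C$. By the goodness of $\Por_\xi$, $K_\xi\subseteq D$ for some $D\in\J$. Hence $K\subseteq K_\xi\subseteq D$.
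\end{proof}

\section{Hechler forcing preserves goodness}\label{sec:hechler}

Hulls cannot handle a Hechler step, because there are too many conditions. Instead, we approximate a name by one compact set $K_t$ for each stem $t$. The sets attached to the successors of $t$ accumulate only on $K_t$. When the relevant approximations lie in members of $\J$, we want to fit all of them into a single member of $\J$ by thinning out a condition.

The obstacle is that the assignment of members of $\J$ to stems lives in an intermediate extension, whereas the single set has to come from $V$. By the ccc, we know in $V$ a countable list of candidates. The next lemma builds one set that can absorb these candidates in any order. It is the only place where we use that $\J$ is $G_\delta$.

\begin{lemma}\label{lem:absorb}
Let $E_j\in\J$ for $j<\omega$. There are $D\in\J$, compact sets $L_n\subseteq D$ and natural numbers $r_n$ such that $L_0=E_0$ and, for all $n,j<\omega$,
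\begin{equation}\label{eq:absorb}
E_j\cap L_n^{[r_n+j]}\subseteq L_{n+1}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\J=\bigcap_n\mathcal U_n$ with $\mathcal U_n\subseteq\K$ open. We construct $L_n\in\J$ and an increasing sequence $\la r_n:n<\omega\ra$ by recursion, starting with $L_0:=E_0$. Given $L_n\in\J$, choose $r_n$ above the previous values so that every $L\in\K$ with $L\res r_n=L_n\res r_n$ belongs to $\mathcal U_n$. Put
\[L_{n+1}:=L_n\cup\bigcup_{j<\omega}\bigl(E_j\cap L_n^{[r_n+j]}\bigr).\]
This set is compact by Fact~\ref{fact:conv}. It is a countable union of members of $\J$, so $L_{n+1}\in\J$. Clearly~\eqref{eq:absorb} holds, and $L_{n+1}\res r_n=L_n\res r_n$.

Since the numbers $r_n$ increase, $L_m\res r_n=L_n\res r_n$ for all $m\geq n$. Let $D$ be the closure of $\bigcup_nL_n$. Then $D\res r_n=L_n\res r_n$, so $D\in\mathcal U_n$, for every $n$. Thus $D\in\J$.
\end{proof}

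We now define the approximations. The following definition and lemma make sense in any model, and will be applied in a generic extension of $V$.

\begin{definition}\label{def:approx}
Let $\dot K$ be a $\Dor$-name of a compact subset of $2^\omega$. For $t\in\omega^{<\omega}$ let
\[R_t:=\{\sigma\in2^{<\omega}:\text{no condition with stem $t$ forces }\dot K\cap[\sigma]=\emptyset\}.\]
\end{definition}

This set is closed under initial segments. If neither $\sigma\cat0$ nor $\sigma\cat1$ is in $R_t$, then the intersection of two witnessing conditions shows that $\sigma\notin R_t$. So $R_t$ is a pruned tree, possibly empty. Let $K_t$ be its set of branches.

\begin{lemma}\label{lem:approx}
With this notation, the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item For all $t$ and $\ell$, $K_{t\cat k}\subseteq K_t^{[\ell]}$ for all but finitely many $k$.
\item For $p\in\Dor$ and $C\in\K$, $p\Vdash\dot K\subseteq C$ iff $K_t\subseteq C$ for all $t\in p^+$.
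\end{enumerate}
\end{lemma}
\begin{proof}
We first prove (b). Assume $p\Vdash\dot K\subseteq C$, and let $t\in p^+$. If $[\sigma]\cap C=\emptyset$, then $p_t$ witnesses $\sigma\notin R_t$. Hence $K_t\subseteq C$.

Conversely, assume $K_t\subseteq C$ for all $t\in p^+$. Let $[\sigma]\cap C=\emptyset$ and $q\leq p$. The stem $t$ of $q$ belongs to $p^+$, so $\sigma\notin R_t$. Choose $q'$ with stem $t$ forcing $\dot K\cap[\sigma]=\emptyset$. Then $q\cap q'$ extends $q$ and forces the same. By density, $p\Vdash\dot K\cap[\sigma]=\emptyset$. As $\sigma$ was arbitrary, $p\Vdash\dot K\subseteq C$.

For (a), choose for each $\sigma\in2^\ell\smallsetminus R_t$ a condition with stem $t$ that forces $\dot K\cap[\sigma]=\emptyset$. Let $q$ be a common extension with stem $t$. Then $q\Vdash\dot K\subseteq K_t^{[\ell]}$. By (b), $K_{t\cat k}\subseteq K_t^{[\ell]}$ whenever $t\cat k\in q$.
\end{proof}

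\begin{mainlemma}\label{lem:main}
If $\Por$ is ccc and $\theta$-$\J$-good, then $\Por*\dot\Dor$ is $\theta$-$\J$-good.
\end{mainlemma}
\begin{proof}
Let $\dot K$ be a $\Por*\dot\Dor$-name of a compact set. In any $\Por$-extension it becomes a $\Dor$-name, so the sets $K_t$ are defined there. For $t\in\omega^{<\omega}$ and $m<\omega$, the set
\[M_{t,m}:=K_t\cup\bigcup_{k\geq m}K_{t\cat k}\]
is compact by Lemma~\ref{lem:approx}(a) and Fact~\ref{fact:conv}. In $V$, choose $\Por$-names for these countably many sets, and let $H$ be the union of witnesses for them. Then $|H|<\theta$. We show that $H$ is a witness for $\dot K$.

Fix a compact set $C\in V$ that avoids $H$, and work in a $\Por$-extension $W$. By genericity, it suffices to show that every $p\in\Dor$ forcing $\dot K\subseteq C$ has an extension that forces $\dot K\subseteq D$ for some $D\in\J$. Let $s$ be the stem of $p$.

For $t\in p^+$, choose $m(t)$ such that $t\cat k\in p$ for all $k\geq m(t)$. By Lemma~\ref{lem:approx}(b), $M_{t,m(t)}\subseteq C$. By the choice of $H$, there is $D_t\in\J$ with
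\[M_{t,m(t)}\subseteq D_t.\]
The map $t\mapsto D_t$ is a function in $W$ from a countable set into $\J$. As $\Por$ is ccc, there is a sequence $\la E_j:j<\omega\ra\in V$ of members of $\J$ that lists all of its values. We may assume $E_0=D_s$. Apply Lemma~\ref{lem:absorb} to this sequence \emph{in $V$}, obtaining $D\in\J$, $L_n$ and $r_n$. The inclusions~\eqref{eq:absorb} and $L_n\subseteq D$ remain true in $W$.

In $W$, we build a condition $q\leq p$ with stem $s$, level by level, such that
\begin{equation}\label{eq:inv}
K_t\subseteq L_n\quad\text{for all $t\in q$ of length $|s|+n$.}
\end{equation}
For $n=0$ this holds because $K_s\subseteq D_s=L_0$. Suppose that $t\in p^+$ has length $|s|+n$, has been put into $q$, and satisfies~\eqref{eq:inv}. Choose $j$ with $D_t=E_j$. By Lemma~\ref{lem:approx}(a) and~\eqref{eq:absorb}, all but finitely many $k\geq m(t)$ satisfy
\[K_{t\cat k}\subseteq E_j\cap K_t^{[r_n+j]}\subseteq E_j\cap L_n^{[r_n+j]}\subseteq L_{n+1}.\]
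Put the nodes $t\cat k$ for these $k$ into $q$. This completes the construction.

By~\eqref{eq:inv}, $K_t\subseteq D$ for all $t\in q^+$. Hence $q\Vdash\dot K\subseteq D$ by Lemma~\ref{lem:approx}(b).
\end{proof}

\begin{theorem}\label{thm:good}
Every $\theta$-Hechler iteration is $\theta$-$\J$-good.
\end{theorem}
\begin{proof}
Use induction on the length. Lemma~\ref{lem:trivial} gives the base case, Lemma~\ref{lem:small} and Main Lemma~\ref{lem:main} give the successor steps, and Lemma~\ref{lem:limit} gives the limit steps.
\end{proof}

\section{Applications}\label{sec:appl}

In this section, $\theta<\kappa$ are uncountable regular cardinals such that $\lambda^{<\theta}<\kappa$ for all $\lambda<\kappa$. For example, CH allows $\theta=\aleph_1$ and $\kappa=\aleph_2$. We begin with Theorem~\ref{B}, in an equivalent form.

\begin{theorem}\label{thm:dich}
Any $\theta$-Hechler iteration of length $\kappa$ forces the following. Let $\J$ be a $G_\delta$ $\sigma$-ideal of compact sets and let $A\subseteq2^\omega$. Assume that
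\begin{enumerate}[label=$(\star)$]
\item for every $H\subseteq\K\smallsetminus\J$ of size ${<}\theta$, $A$ is covered by countably many compact sets, each of which avoids $H$.
\end{enumerate}
Then $A$ is covered by fewer than $\kappa$ members of $\J$.
\end{theorem}
\begin{proof}
Work in $V_\kappa$. For each $H$ as in $(\star)$, fix a cover $\bar C^H=\la C^H_k:k<\omega\ra$ of $A$ by compact sets avoiding $H$. Such a cover is coded by a real. By Fact~\ref{fact:iter}(a),(b) and the regularity of $\kappa$, there is a function $h\colon\kappa\to\kappa$ such that $\bar C^H\in V_{h(\beta)}$ whenever $H\in V_\beta$. Choose $\alpha<\kappa$ of cofinality $\theta$ that is closed under $h$ and such that $V_\alpha$ contains a $G_\delta$ code of $\J$. By Fact~\ref{fact:iter}(b),
\begin{equation}\label{eq:reflect}
\bar C^H\in V_\alpha\quad\text{for every $H\in V_\alpha$ as in $(\star)$.}
\end{equation}

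In $V_\alpha$, the code of $\J$ defines $\J_\alpha:=\J\cap V_\alpha$. This is a $G_\delta$ $\sigma$-ideal in $V_\alpha$. Indeed, inclusion of compact sets is absolute, and so is the $\Pi^1_1$ statement that a compact set is the union of a given sequence of compact sets. By Fact~\ref{fact:iter}(c) and Theorem~\ref{thm:good} applied in $V_\alpha$, the model $V_\kappa$ is a generic extension of $V_\alpha$ by a $\theta$-$\J_\alpha$-good poset.

Let $x\in A$. In $V_\alpha$, take a name of a compact set whose value is $\{x\}$, and a witness $H$ for this name. Then $H\subseteq\K\smallsetminus\J$ and $|H|<\theta$. Choose $k$ with $x\in C^H_k$. This set avoids $H$, and it belongs to $V_\alpha$ by~\eqref{eq:reflect}. By~\eqref{eq:good}, $x\in D$ for some $D\in\J_\alpha$.

Therefore $\J_\alpha$ covers $A$, and $|\J_\alpha|<\kappa$ by Fact~\ref{fact:iter}(a).
\end{proof}

We can now answer Question~\ref{q:three}.

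\begin{theorem}\label{thm:main}
There is a $\theta$-Hechler iteration of length $\kappa$ that forces $\MA_{<\theta}$, $\add(\M)=\cfrak=\kappa$, and $\PNs(X)=\PMs(X)$ for every perfect Polish space $X$. If $\theta=\aleph_1$, the FS iteration of $\Dor$ of length $\kappa$ is such an iteration.
\end{theorem}
\begin{proof}
Use $\Dor$ at the even stages. At the odd stages, use the usual book-keeping to force cofinally often with each ccc poset of size ${<}\theta$. This is possible because $\kappa^{<\theta}=\kappa$, and it yields $\MA_{<\theta}$. If $\theta=\aleph_1$, then $\MA_{<\theta}$ holds in ZFC and we use $\Dor$ at all stages. By Fact~\ref{fact:iter}(d), $\add(\M)=\cfrak=\kappa$ in $V_\kappa$. We work in this model.

By Lemma~\ref{lem:incl}, it suffices to show $\PMs(X)\subseteq\PNs(X)$. Let $A\in\PMs(X)$ and let $\mu$ be a finite non-atomic Borel measure on $X$. Let $Z$ be a metrizable compactification of $X$. Then $X$ is $G_\delta$ in $Z$, and we regard $\mu$ as a measure on $Z$ with $\mu(Z\smallsetminus X)=0$. Fix a continuous surjection $\pi\colon2^\omega\to Z$. We verify $(\star)$ for $\J_{\mu,\pi}$ and the set $\pi^{-1}[A]$.

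Let $H\subseteq\K\smallsetminus\J_{\mu,\pi}$ have size ${<}\theta$. By Lemma~\ref{lem:refine}, there is a countable family $\mathcal S$ of compact subsets of $Z$ of positive measure such that, for each $K\in H$, $\pi[K]$ contains a member of $\mathcal S$. For $S\in\mathcal S$, the Borel set $S\cap X$ is uncountable, so it contains a copy $P_S$ of the Cantor set. Since $A\in\PMs(X)$, there are closed sets $F_k\subseteq X$ that cover $A$ and are nowhere dense in every $P_S$. Put
\[C_k:=\pi^{-1}[\overline{F_k}],\]
where the closure is taken in $Z$. These compact sets cover $\pi^{-1}[A]$. If some $K\in H$ were contained in $C_k$, then some $S\in\mathcal S$ would satisfy
\[P_S\subseteq\pi[K]\cap X\subseteq\overline{F_k}\cap X=F_k,\]
which is impossible. So each $C_k$ avoids $H$, and $(\star)$ holds.

By Theorem~\ref{thm:dich}, $\pi^{-1}[A]$ is covered by fewer than $\kappa$ members of $\J_{\mu,\pi}$. Their images are fewer than $\add(\M)$ compact null subsets of $Z$ that cover $A$. By Lemma~\ref{lem:add}, $A$ is contained in a $\sigma$-compact null subset of $Z$. Its intersection with $X$ is a null $F_\sigma$ subset of $X$ containing $A$.
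\end{proof}

When $\theta=\aleph_1$, the families $H$ are already countable. Then Lemma~\ref{lem:refine} is not needed, and we can use ideals that do not come from a measure.

\begin{theorem}\label{thm:additive}
Assume $\theta=\aleph_1$. The FS iteration of $\Dor$ of length $\kappa$ forces
\[\MAdd=\PNs=\PMT=\PMs.\]
\end{theorem}
\begin{proof}
Work in $V_\kappa$. By Lemma~\ref{lem:incl}, it suffices to show that each $A\in\PMs$ is meager-additive. For this it is enough that $A+N$ is meager for each closed nowhere dense $N$.

Let $H\subseteq\K\smallsetminus\J_N$ be countable. By Example~\ref{ex:ideals}(2), each $K\in H$ is uncountable, so it contains a perfect set $P_K$. Cover $A$ by countably many compact sets that are nowhere dense in every $P_K$. These sets avoid $H$. Thus $(\star)$ holds for $\J_N$, and Theorem~\ref{thm:dich} covers $A$ by fewer than $\kappa$ members of $\J_N$. It follows that $A+N$ is covered by fewer than $\kappa=\add(\M)$ nowhere dense sets, so it is meager.
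\end{proof}

\begin{remark}
In the models of this section, $\PNs$ is far from trivial. By~\cite[Prop.~3.1]{WZ}, it contains every set of size ${<}\min\{\bfrak,\non(\N)\}$ and every $\bfrak$-scale. So it contains all sets of size ${<}\cfrak$ and some sets of size $\cfrak$.
\end{remark}

\section{Separating the ideals under \texorpdfstring{$\pfrak=\cfrak$}{p=c}}\label{sec:pc}

We prove Theorem~\ref{D} by a transfinite construction of a set concentrated on a countable set, in the tradition of Galvin and Miller~\cite{GM}. We use Bell's theorem~\cite{Bel}: in a $\sigma$-centered poset, any fewer than $\pfrak$ dense sets are met by a filter.

We work in $Y:=\{0,1,*\}^\omega$, which is homeomorphic to $2^\omega$, and call the entries $0$ and $1$ \emph{digits}. Let $Q$ be the countable set of sequences with only finitely many digits. For $s\in\{0,1,*\}^{<\omega}$, let $\mu_s$ be the image of the fair coin measure on $2^\omega$ under $y\mapsto s\cat y$. Fix a finite measure $\mu=\sum_sw_s\mu_s$ with all $w_s>0$. It is non-atomic.

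\begin{definition}
A sequence $\bar t=\la t_j:j<\omega\ra$ in $\{0,1,*\}^{<\omega}$ is \emph{thin} if each $t_j$ has at least $j$ digits and ends with a digit. In this case, define the $F_\sigma$ set
\[F(\bar t):=\{x\in Y:t_j\subseteq x\text{ for only finitely many }j\}.\]
\end{definition}

\begin{lemma}\label{lem:thin}
Let $P_n\subseteq Y$ be perfect for $n<\omega$, and let $B\subseteq Y$ have size ${<}\bfrak$. There is a thin $\bar t$ such that $F(\bar t)$ contains $B$ and is meager in every $P_n$.
\end{lemma}
\begin{proof}
Since $|B\cup Q|<\cfrak$, there is a countable set disjoint from $B\cup Q$ that meets each $P_n$ in a dense subset of $P_n$. List it as $\la q_j:j<\omega\ra$, repeating each point infinitely often. For $x\in B$, let $f_x(j)$ be the least $\ell$ with $x\res\ell\neq q_j\res\ell$. Choose $f$ eventually dominating all $f_x$. Let $t_j$ be an initial segment of $q_j$ that has length at least $f(j)$, has at least $j$ digits, and ends with a digit.

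Then $B\subseteq F(\bar t)$. The complement of $F(\bar t)$ is a $G_\delta$ set containing every $q_j$, so it is comeager in each $P_n$.
\end{proof}

\begin{lemma}\label{lem:point}
Let $\mathcal T$ be a family of thin sequences and $\mathcal O$ a family of open supersets of $Q$, both of size ${<}\pfrak$. Let $E$ be a $\mu$-null $F_\sigma$ set. Then some $x\notin E$ belongs to all members of $\mathcal O$ and to $F(\bar t)$ for all $\bar t\in\mathcal T$.
\end{lemma}
\begin{proof}
Consider the pairs $(s,a)$ with $s\in\{0,1,*\}^{<\omega}$ and $a\subseteq\mathcal T$ finite. Let $(s',a')\leq(s,a)$ iff $s\subseteq s'$, $a\subseteq a'$, and $t_j\subseteq s'$ implies $t_j\subseteq s$ for all $\bar t\in a$ and $j<\omega$. This poset is $\sigma$-centered.

Enlarging $a$ gives an extension. So does appending $*$'s to $s$, because every $t_j$ ends with a digit. Hence each of the following requirements defines a dense set: $\bar t\in a$ for a given $\bar t\in\mathcal T$; $|s|\geq n$ for a given $n$; and $[s]\subseteq O$ for a given $O\in\mathcal O$.

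We claim that $[s]\cap C=\emptyset$ also defines a dense set, for each closed $\mu$-null $C$. Given $(s,a)$, choose $j_1$ with $|a|\sum_{j\geq j_1}2^{|s|-j}<1$. Append $*$'s to $s$ to get a sequence $u$ that is longer than $t_j$ for all $\bar t\in a$ and $j<j_1$. Let $y\in2^\omega$ be random for the fair coin measure, and let $\bar t\in a$.
\begin{itemize}
\item If $j<j_1$ and $t_j\subseteq u\cat y$, then $t_j\subseteq u$, and so $t_j\subseteq s$.
\item If $j\geq j_1$, the event $t_j\subseteq u\cat y$ prescribes at least $j-|s|$ digits of $y$, because $u$ has at most $|s|$ digits. Its probability is at most $2^{|s|-j}$.
\end{itemize}
Moreover, $u\cat y\notin C$ almost surely, since $\mu_u(C)=0$. So there is $y$ such that $u\cat y\notin C$ and none of the events in the second item occurs for any $\bar t\in a$. A long enough initial segment $s'$ of $u\cat y$ satisfies $[s']\cap C=\emptyset$ and $(s',a)\leq(s,a)$. This proves the claim.

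Write $E$ as a countable union of closed sets. Take a filter meeting all the resulting dense sets, and let $x$ be the union of its first coordinates. Then $x\in\bigcap\mathcal O$ and $x\notin E$. If $(s,a)$ is in the filter and $\bar t\in a$, then $t_j\subseteq x$ implies $t_j\subseteq s$, so $j\leq|s|$. Hence $x\in F(\bar t)$.
\end{proof}

\begin{theorem}\label{thm:pc}
If $\pfrak=\cfrak$, there is a universally null, countably perfectly meager subset of $2^\omega$ that is not countably perfectly null.
\end{theorem}
\begin{proof}
It suffices to find such a subset of $Y$. Enumerate, with indices $\xi<\cfrak$, all sequences $\la P^\xi_n:n<\omega\ra$ of perfect sets, all finite non-atomic Borel measures $\nu_\xi$, and all $\mu$-null $F_\sigma$ sets $E_\xi$. Fix $\nu_\xi$-null $G_\delta$ sets $G_\xi\supseteq Q$.

We choose thin sequences $\bar t^\xi$ and points $x_\xi$ by recursion. At stage $\xi$, Lemma~\ref{lem:thin} gives $\bar t^\xi$ such that $F(\bar t^\xi)$ contains $\{x_\eta:\eta<\xi\}$ and is meager in every $P^\xi_n$. Then Lemma~\ref{lem:point} gives
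\[x_\xi\in\bigcap_{\eta\leq\xi}\bigl(F(\bar t^\eta)\cap G_\eta\bigr)\smallsetminus E_\xi.\]

Let $A:=\{x_\xi:\xi<\cfrak\}$. For each $\xi$ we have $A\subseteq F(\bar t^\xi)$, so $A$ is countably perfectly meager. The set $A\smallsetminus G_\xi$ has size ${<}\cfrak=\non(\N)$, so $A$ is $\nu_\xi$-null. Thus $A$ is universally null. Finally, $x_\xi\notin E_\xi$ for each $\xi$, so no $\mu$-null $F_\sigma$ set contains $A$.
\end{proof}

\section{Discussion and open questions}\label{sec:q}

The values in Cicho\'n's diagram do not decide the equalities considered here. The model of Theorem~\ref{thm:additive} satisfies $\cov(\N)=\aleph_1$ and $\add(\M)=\cfrak=\kappa$. The same values hold after the usual FS iteration of $\sigma$-centered posets that forces $\pfrak=\cfrak=\kappa$, and Theorem~\ref{thm:pc} applies in that model.

This comparison also shows that Main Lemma~\ref{lem:main} does not extend to all $\sigma$-centered iterands. Random forcing is not good either: for the ideal of compact Lebesgue null sets, any countable family $H$ of positive compact sets is avoided by some positive compact set, which forces the random real into itself. In contrast, both kinds of posets are good for the relational system of~\cite{BCM}.

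Our passage from fewer than $\kappa$ compact null sets to countably many relies on $\add(\M)=\cfrak$.

\begin{question}
Is $\PNs=\PMs$ consistent with $\bfrak<\cfrak$? Is it consistent with $\non(\M)=\aleph_1$?
\end{question}

For $\theta>\aleph_1$ we used Lemma~\ref{lem:refine}, and we have no counterpart of it for the ideals $\J_N$.

\begin{question}
Is $\MAdd=\PMs$ consistent with $\MA_{<\aleph_2}$?
\end{question}

Finally, the equalities in Questions~\ref{q:three} and~\ref{q:four} have the same truth value in all our models.

\begin{question}
Is it consistent that $\PNs=\PMs\cap\UN$ while $\PNs\neq\PMs$?
\end{question}

\end{document}
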